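\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CF}{\mathcal F}
\newcommand{\CT}{\mathcal T}
\newcommand{\RTC}{\mathcal{RT}}
\newcommand{\TLBC}{\mathcal{TLB}}
\newcommand{\TLB}{\mathrm{TLB}}
\newcommand{\Uq}{\mathrm U_q}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ot}{\otimes}
\newcommand{\inv}{^{-1}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}

\begin{document}

\title[Schur-Weyl duality by leading terms]{Schur-Weyl duality for Verma modules of $\Uq(\fsl_2)$ by leading terms}
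\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 20G42}
\keywords{Temperley-Lieb category of type $B$, blob algebra, Verma module, singular vector.}

\begin{abstract}
Iohara, Lehrer and Zhang proved that the $\Uq(\fsl_2)$-modules $M\ot V^{\ot r}$, with $M$ a projective Verma module and $V$ the two-dimensional simple module, form a category equivalent to the Temperley-Lieb category of type $B$. We give a short proof. In the lexicographic order on the tensor basis, the members of an explicit spanning set of diagrams have distinct leading terms, and these are the only leading terms that a singular vector of the relevant weight can have. Faithfulness and fullness follow together. Projectivity is not used, so the equivalence holds for every integral highest weight.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $V$ for the two-dimensional simple $\Uq(\fsl_2)$-module and $M=M(\ell)$ for the Verma module of highest weight $\ell\in\Z$. Let $\CT$ be the category formed by the modules $M\ot V^{\ot r}$, $r\ge0$, and all homomorphisms between them. Iohara, Lehrer and Zhang \cite[Theorem 4.9]{ILZ} (see also \cite{ILZ21}) showed that for $\ell\ge-1$ the $R$-matrix gives an equivalence from the Temperley-Lieb category $\TLBC(q,q^{\ell+1})$ of type $B$ to $\CT$. We give an elementary proof of their theorem, valid for all $\ell\in\Z$ (Theorem \ref{thm:main}).

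The proof in \cite{ILZ} compares dimensions. On the side of modules it uses the projectivity of $M$ in category $\mathcal O$ and the decomposition of $V^{\ot n}$ under the joint action of $\Uq(\fsl_2)$ and the Temperley-Lieb algebra. On the side of diagrams it uses a filtration whose layers are simple cell modules, and shows that no layer is killed by the functor. The analogue for $\mathfrak{sp}_2$ in \cite[\S7]{LZ} also concerns projective Verma modules and also uses the Temperley-Lieb action. For generic highest weight, where $M\ot V^{\ot r}$ is completely reducible, the endomorphism algebra is determined in \cite{LV} and \cite{CGS}.

The present argument needs no projectivity, cell modules, decomposition of tensor space or dimension formula. It is enough to treat morphisms $M\to M\ot V^{\ot n}$, that is, singular vectors of weight $\ell$. The tensor basis of $M\ot V^{\ot n}$ is indexed by sequences $(k;a_1,\dots,a_n)$ with $k\ge0$ and $a_i\in\{0,1\}$, which we order lexicographically. A ballot condition singles out the \emph{admissible} sequences. We attach a diagram $D_\ba$ to each admissible $\ba$ and prove three things.
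\begin{enumerate}
\item The diagrams $D_\ba$ span (Proposition \ref{prop:span}).
\item The singular vector given by $D_\ba$ has leading sequence $\ba$ (Lemma \ref{lem:lead}).
\item Every non-zero singular vector of weight $\ell$ has an admissible leading sequence (Lemma \ref{lem:sing}).
\end{enumerate}
The theorem then follows by Gaussian elimination.

Triangularity arguments of this kind are well known for $V^{\ot n}$. Martin \cite{M} uses walks on Pascal's triangle to prove that the tensor representation of the Temperley-Lieb algebra, and a finite dimensional tensor representation of the blob algebra, are faithful. Related triangularity appears in the work of Frenkel and Khovanov \cite{FK} and in Elias's light ladders \cite{E}. Statement (3) is a leading term version of the familiar lattice word rule for highest weight vectors. From \cite{ILZ} we keep the reduction to morphisms with source $M$, and the idea of detecting $k$ arcs around the pole by the $k$-th power of the lowering operator. What we add is that a single order, with the Verma factor read first, yields both faithfulness and fullness.

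Section \ref{sect:cat} treats the diagram category and Section \ref{sect:SW} proves the theorem. The only results quoted there are the presentation of the tangle category and the fact that the $R$-matrix is a braiding, which serve to define the category and the functor. Section \ref{sect:alg} is not needed for the theorem. It recovers the two consequences drawn in \cite{ILZ}: the presentation of $\End(M\ot V^{\ot r})$, and the criterion for this algebra to be semisimple.

Our ground field $\Bbbk$ is any field with a non-zero element $q^{1/2}$ whose square $q$ is not a root of unity. We put $\delta=-(q+q\inv)$, $\theta=q-q\inv$ and $[j]=(q^j-q^{-j})/\theta$.

\section{The Temperley-Lieb category of type $B$}\label{sect:cat}

\subsection{Definition}
We recall the category of \cite[\S\S3.1, 3.4]{ILZ}. Let $\RTC$ be the $\Bbbk$-linear tensor category of unoriented tangle diagrams, up to regular isotopy, which have thin arcs coloured $v$ and mutually non-crossing vertical \emph{poles} coloured $m$. Its objects are the finite sequences in $\{m,v\}$. Its morphisms are generated by the cup $U:\emptyset\to(v,v)$, the cap $A:(v,v)\to\emptyset$, and the crossings
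\[
X_{a,b}:(a,b)\to(b,a),\qquad (a,b)\ne(m,m),
\]
together with their inverses. In $X_{a,b}$ the arc starting at the lower right passes over the other. The defining relations are the braid relation, the straightening relations
\[
(A\ot1)(1\ot U)=1=(1\ot A)(U\ot1),
\]
and the relations which slide an arc over or under a cup or cap; see \cite[Theorem 3.5]{FY}. Put $L=X_{v,m}X_{m,v}$, an endomorphism of $(m,v)$.

\begin{definition}
Let $\Omega\in\Bbbk^\times$. Impose on $\RTC$ the local relations
\begin{gather}
X_{v,v}^{\pm1}=q^{\pm1/2}+q^{\mp1/2}UA,\qquad AU=\delta,\label{eq:skein}\\
(qL-\Omega)(qL-\Omega\inv)=0,\qquad (1\ot A)(L\ot1)(1\ot U)=-(\Omega+\Omega\inv).\label{eq:pole}
\end{gather}
The category $\TLBC(q,\Omega)$ is the full subcategory of the quotient on the objects $(m,v^r)$, $r\ge0$.
\end{definition}

The cancellation of opposite curls, also imposed in \cite{ILZ}, follows from \eqref{eq:skein}. From now on we abbreviate the object $(m,v^r)$ to $r$, and number the thin arcs from the left.

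\subsection{Generators}
For $1\le i\le r+1$, let $U_i:r\to r+2$ and $A_i:r+2\to r$ be the cup and the cap at positions $i,i+1$. For $r\ge1$ we write $L:r\to r$ for $L\ot1$, and for $r\ge0$ we put
\[
B=LU_1:r\to r+2.
\]
Figure \ref{fig:gens} shows these morphisms. The source of a letter is left implicit, and words are composed from right to left.

\begin{figure}[ht]
\begin{tikzpicture}[pole/.style={line width=2.2pt},
  over/.style={preaction={draw=white,line width=6pt}}]
\node at (-0.8,0.8) {$U_1=$};
\draw[pole] (0,0)--(0,1.6);
\draw (0.5,1.6) .. controls (0.5,0.5) and (1.1,0.5) .. (1.1,1.6);
\begin{scope}[xshift=3.1cm]
\node at (-0.8,0.8) {$A_1=$};
\draw[pole] (0,0)--(0,1.6);
\draw (0.5,0) .. controls (0.5,1.1) and (1.1,1.1) .. (1.1,0);
\end{scope}
\begin{scope}[xshift=6.4cm]
\node at (-1,0.8) {$L=$};
\draw[pole] (0,0)--(0,0.8);
\draw[over] (0.6,0) .. controls (0.6,0.5) and (-0.4,0.4) .. (-0.4,0.8)
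  .. controls (-0.4,1.2) and (0.6,1.1) .. (0.6,1.6);
\draw[pole,over] (0,0.8)--(0,1.6);
\end{scope}
\begin{scope}[xshift=9.3cm]
\node at (-1,0.8) {$B=$};
\draw[pole] (0,0)--(0,0.8);
\draw[over] (1.1,1.6) .. controls (1.1,0.2) and (-0.4,0.2) .. (-0.4,0.8)
  .. controls (-0.4,1.2) and (0.5,1.1) .. (0.5,1.6);
\draw[pole,over] (0,0.8)--(0,1.6);
\end{scope}
\end{tikzpicture}
\caption{The letters, each drawn with its smallest source}
\label{fig:gens}
\end{figure}

\begin{lemma}\label{lem:gen}
The morphisms of $\TLBC(q,\Omega)$ are spanned by words in the $U_i$, the $A_i$ and $L$.
\end{lemma}

\begin{proof}
Cut a diagram into slices, each containing one cup, cap or crossing. At each cut insert $P\inv P$, where $P:(v^a,m,v^b)\to(m,v^{a+b})$ carries the pole to the far left, over the thin arcs. This replaces each slice $S$ by $PSP\inv$.

Since the pole slides over thin diagrams, a cup, a cap or a thin crossing becomes $U_i$, $A_i$ or a thin crossing $\sigma_i^{\pm1}$, where $\sigma_i$ is $X_{v,v}$ at positions $i,i+1$. A slice in which the pole passes over a thin arc becomes the identity. If the pole passes under the $j$-th thin arc, the braid relation turns the slice into
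\[
(\sigma_1\cdots\sigma_{j-1})\inv L^{\pm1}(\sigma_1\cdots\sigma_{j-1}).
\]
Now eliminate $\sigma_i^{\pm1}$ by \eqref{eq:skein} and $L\inv$ by \eqref{eq:pole}.
\end{proof}

Planar isotopy and $AU=\delta$ give the relations
\begin{equation}\label{eq:AU}
A_iU_j=\begin{cases}
\delta & j=i,\\
1 & j=i\pm1,\\
U_{j-2}A_i & j\ge i+2,\\
U_jA_{i-2} & j\le i-2,
\end{cases}
\qquad
\begin{aligned}
U_iU_j&=U_{j+2}U_i &&(i\le j),\\
LU_i&=U_iL &&(i\ge2),\\
LA_i&=A_iL &&(i\ge2).
\end{aligned}
\end{equation}
Substituting $B=LU_1$ and using \eqref{eq:pole} and \eqref{eq:AU}, we obtain
\begin{equation}\label{eq:B}
\begin{gathered}
A_1B=-(\Omega+\Omega\inv),\qquad A_2B=L,\qquad A_iB=BA_{i-2}\quad(i\ge3),\\
LB=q\inv(\Omega+\Omega\inv)B-q^{-2}U_1,\qquad BU_j=U_{j+2}B.
\end{gathered}
\end{equation}

\subsection{A spanning set}
Call $U_i$ and $B$ \emph{creation letters}. A word in $U_i,B,A_i,L$ is \emph{ordered} if its creation letters stand to the left of all its other letters.

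\begin{lemma}\label{lem:order}
The morphisms of $\TLBC(q,\Omega)$ are spanned by ordered words.
\end{lemma}

\begin{proof}
The span $W$ of the ordered words is stable under left multiplication by creation letters. By Lemma \ref{lem:gen}, it suffices to show that $gw\in W$ when $w$ is ordered and $g$ is $A_i$ or $L$. We use induction on the number of creation letters in $w$; if there are none, $gw$ is ordered. Otherwise $w=hw'$ with $h$ a creation letter. By \eqref{eq:AU}, \eqref{eq:B} and $LU_1=B$, the product $gh$ is a linear combination of products $h'g'$, where $h'$ is a creation letter or $1$, and $g'$ is some $A_j$, $L$ or $1$. By induction $g'w'\in W$, so $h'g'w'\in W$.
\end{proof}

\begin{definition}
A \emph{sequence of length $n$} is a tuple $\ba=(k;a_1,\dots,a_n)$ with $k\in\Z_{\ge0}$ and $a_i\in\{0,1\}$. It is \emph{admissible} if
\begin{enumerate}
\item[(i)] $2(k+a_1+\dots+a_n)=n$, and
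\item[(ii)] each final segment $a_i,\dots,a_n$ contains at least as many $0$'s as $1$'s.
\end{enumerate}
\end{definition}

Suppose that (i) holds, and let $i_1<\dots<i_s$ be the positions of the $1$'s among the $a_i$. Condition (ii) need only be tested at $i=i_j$. There it reads $n-i_j+1\ge2(s-j+1)$, that is, $i_j\le2(k+j-1)+1$. This is exactly the condition for $U_{i_j}$ to be defined on the object $2(k+j-1)$. Hence $\ba$ is admissible if and only if the word
\begin{equation}\label{eq:D}
D_\ba=U_{i_s}\cdots U_{i_2}U_{i_1}B^k:0\to n
\end{equation}
is defined. For example, the admissible sequences of length $4$ are
\[
(2;0000),\quad(1;1000),\quad(1;0100),\quad(1;0010),\quad(0;1100),\quad(0;1010),
\]
with diagrams $B^2$, $U_1B$, $U_2B$, $U_3B$, $U_2U_1$, $U_3U_1$.

\begin{proposition}\label{prop:span}
The space $\Hom(0,n)$ is spanned by the diagrams $D_\ba$, where $\ba$ is admissible of length $n$.
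\end{proposition}

\begin{proof}
Neither $A_i$ nor $L$ can have source $0$, so an ordered word with source $0$ consists of creation letters only. Move its letters $B$ to the right using $BU_j=U_{j+2}B$. Then replace factors $U_iU_j$ with $i\le j$ by $U_{j+2}U_i$ for as long as possible. Each replacement increases the sum of the subscripts, which is bounded, so we arrive at a word of the form \eqref{eq:D}.
\end{proof}

\section{Quantum Schur-Weyl duality}\label{sect:SW}

\subsection{The quantum group and its modules}\label{ss:Uq}
The algebra $\Uq=\Uq(\fsl_2)$ is generated by $E,F,K^{\pm1}$, subject to $KE=q^2EK$, $KF=q^{-2}FK$ and $EF-FE=(K-K\inv)/\theta$. It acts on tensor products through
\[
\Delta(E)=E\ot K+1\ot E,\qquad \Delta(F)=F\ot1+K\inv\ot F,\qquad \Delta(K)=K\ot K.
\]
A vector $y$ has \emph{weight} $j$ if $Ky=q^jy$. It is \emph{singular} if moreover $Ey=0$. In that case induction on $k$ gives
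\begin{equation}\label{eq:EF}
EF^ky=[k][j-k+1]F^{k-1}y\qquad(k\ge1).
\end{equation}
The module $V$ has basis $v_0,v_1=Fv_0$, with $v_0$ singular of weight $1$. The Verma module $M=M(\ell)$ has basis $m_k=F^km_0$, $k\ge0$, with $m_0$ singular of weight $\ell$. We need two facts.
\begin{enumerate}
\item[(a)] For any module $N$, the map $f\mapsto f(m_0)$ identifies $\Hom_{\Uq}(M,N)$ with the space of singular vectors of weight $\ell$ in $N$.
\item[(b)] A non-zero singular vector $y\in V^{\ot n}$ has non-negative weight.
\end{enumerate}
The first is the universal property of $M$. For the second, take the least $k\ge1$ with $F^ky=0$; then \eqref{eq:EF} shows that the weight is $k-1$.

\subsection{A tensor functor}
We recall the Reshetikhin-Turaev functor \cite{RT} in the form used in \cite[\S4.2]{ILZ}. Let $N,N'$ be integral weight modules on which $E$ is locally nilpotent, and define
\[
\check R_{N,N'}=\tau\circ\Xi\circ\sum_{j\ge0}\frac{q^{j(j-1)/2}\theta^j}{[j]!}E^j\ot F^j:N\ot N'\to N'\ot N.
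\]
Here $\tau$ is the flip, and $\Xi$ multiplies a tensor product of vectors of weights $a$ and $b$ by $q^{ab/2}$. It is standard that these maps form a braiding: they are natural isomorphisms of modules satisfying the hexagon identities (see \cite[\S XVII.4]{Kas}, or \cite[Chapter 3]{Ja} in other conventions). If $N$ or $N'$ is $V$, the sum is just $1+\theta E\ot F$.

Define $\check C:\Bbbk\to V\ot V$ and $\hat C:V\ot V\to\Bbbk$ by
\begin{equation}\label{eq:cup}
\begin{gathered}
\check C(1)=v_1\ot v_0-q\,v_0\ot v_1,\\
\hat C(v_0\ot v_1)=1,\qquad \hat C(v_1\ot v_0)=-q\inv,\qquad \hat C(v_i\ot v_i)=0.
\end{gathered}
\end{equation}
Evaluation on basis vectors shows that these are module maps, that they satisfy the straightening relations, and that $\hat C\check C=\delta$ and $\check R_{V,V}^{\pm1}=q^{\pm1/2}+q^{\mp1/2}\check C\hat C$. The braid and sliding relations follow from the naturality of the braiding. Thus
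\[
m\mapsto M,\qquad v\mapsto V,\qquad U\mapsto\check C,\qquad A\mapsto\hat C,\qquad X\mapsto\check R
\]
defines a tensor functor on $\RTC$ which respects \eqref{eq:skein}. We let diagrams act on vectors through this functor. Multiplying out $\check R_{V,M}\check R_{M,V}$ gives, for $x\in M$,
\begin{equation}\label{eq:L}
\begin{aligned}
L(x\ot v_0)&=(K+q\inv\theta^2FE)x\ot v_0+\theta K\inv Ex\ot v_1,\\
L(x\ot v_1)&=q\inv\theta\,Fx\ot v_0+K\inv x\ot v_1.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:functor}
The functor respects \eqref{eq:pole} with $\Omega=q^{\ell+1}$. It therefore induces a functor $\CF:\TLBC(q,q^{\ell+1})\to\CT$ with $\CF(r)=M\ot V^{\ot r}$.
\end{lemma}

\begin{proof}
The vectors $y_0=m_0\ot v_0$ and $y_1=m_0\ot v_1$ generate $M\ot V$, and $Fy_0=m_1\ot v_0+q^{-\ell}y_1$. By \eqref{eq:L},
\begin{equation}\label{eq:Ly}
qLy_0=\Omega y_0,\qquad qLy_1=\Omega\inv y_1+\theta Fy_0.
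\end{equation}
Since $L$ commutes with $F$, the product $(qL-\Omega)(qL-\Omega\inv)$ kills both generators. By \eqref{eq:cup} and \eqref{eq:L}, the endomorphism $A_1LU_1$ of $M$ sends the generator $m_0$ to $(-q\inv q^{-\ell}-q\,q^{\ell})m_0=-(\Omega+\Omega\inv)m_0$.
\end{proof}

\subsection{Leading terms}
The module $M\ot V^{\ot n}$ has the basis
\[
x_\ba=m_k\ot v_{a_1}\ot\dots\ot v_{a_n},
\]
where $\ba=(k;a_1,\dots,a_n)$ runs over all sequences of length $n$. Order these sequences lexicographically from the left. The \emph{leading sequence} of a non-zero vector is the largest $\ba$ for which $x_\ba$ has non-zero coefficient in it.

\begin{lemma}\label{lem:lead}
If $\ba$ is admissible, then $D_\ba m_0$ is non-zero and has leading sequence $\ba$.
\end{lemma}

\begin{proof}
By \eqref{eq:cup} and \eqref{eq:L}, for any $y\in V^{\ot r}$ we have
\[
B(m_j\ot y)=q\inv\theta\;m_{j+1}\ot v_0\ot v_0\ot y+(\text{terms involving $m_j$ or $m_{j-1}$}).
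\]
Hence $B^km_0$ has leading sequence $(k;0,\dots,0)$.

The map $U_i$ inserts $v_1\ot v_0-q\,v_0\ot v_1$ at positions $i,i+1$, and the first term is the larger. Inserting the same entries at the same place in two sequences preserves their strict order. So $U_i$ changes the leading sequence of a vector by inserting $1,0$ at positions $i,i+1$. In \eqref{eq:D} we have $i_1<\dots<i_s$, so each new $1$ is placed to the right of the earlier ones and does not move them. The final leading sequence thus begins with $k$ and has its $1$'s at $i_1,\dots,i_s$, which means that it is $\ba$.
\end{proof}

\begin{lemma}\label{lem:sing}
The leading sequence of a non-zero singular vector of weight $\ell$ in $M\ot V^{\ot n}$ is admissible.
\end{lemma}

\begin{proof}
Let $z$ be such a vector and $\ba=(k;a_1,\dots,a_n)$ its leading sequence. Condition (i) says just that $x_\ba$ has weight $\ell$. For (ii), fix $i$ with $0\le i<n$ and write
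\[
z=\sum_\bb x_\bb\ot z_\bb,\qquad z_\bb\in V^{\ot(n-i)},
\]
where $\bb$ runs over the sequences of length $i$. The largest $\bb$ with $z_\bb\ne0$ is $\bp=(k;a_1,\dots,a_i)$. We have
\[
0=Ez=\sum_\bb Ex_\bb\ot Kz_\bb+\sum_\bb x_\bb\ot Ez_\bb.
\]
Each term of $Ex_\bb$ arises by lowering one entry of $\bb$, so $x_\bp$ does not occur in the first sum. Therefore $Ez_\bp=0$. Now $z_\bp$ is a weight vector in which $v_{a_{i+1}}\ot\dots\ot v_{a_n}$ occurs, so its weight is the number of $0$'s minus the number of $1$'s among $a_{i+1},\dots,a_n$. By \S\ref{ss:Uq}(b), this is non-negative.
\end{proof}

\subsection{An equivalence of categories}

\begin{theorem}\label{thm:main}
For every $\ell\in\Z$, the functor $\CF:\TLBC(q,q^{\ell+1})\to\CT$ is an isomorphism of categories. The diagrams $D_\ba$, with $\ba$ admissible of length $n$, form a basis of $\Hom(0,n)$.
\end{theorem}

\begin{proof}
The functor is bijective on objects. Let $U^{(r)}$ and $A^{(r)}$ consist of $r$ nested cups and $r$ nested caps respectively. By the straightening relations,
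\[
f\mapsto(f\ot1_{v^r})(1_m\ot U^{(r)})
\]
is a bijection $\Hom(r,s)\to\Hom(0,s+r)$, with inverse $g\mapsto(1\ot A^{(r)})(g\ot1_{v^r})$. The same formulas give a bijection in $\CT$, and $\CF$ intertwines the two. By \S\ref{ss:Uq}(a), it remains to show that $D\mapsto Dm_0$ maps $\Hom(0,n)$ bijectively onto the space of singular vectors of weight $\ell$ in $M\ot V^{\ot n}$.

The $D_\ba$ span $\Hom(0,n)$ by Proposition \ref{prop:span}. By Lemma \ref{lem:lead} their images have distinct leading sequences, and so are linearly independent. Hence the $D_\ba$ form a basis and the map is injective.

Let $z\ne0$ be singular of weight $\ell$. Its leading sequence $\ba$ is admissible by Lemma \ref{lem:sing}. Subtracting a suitable multiple of $D_\ba m_0$ leaves either zero or a singular vector of weight $\ell$ with smaller leading sequence. There are only finitely many admissible sequences of length $n$, so after finitely many steps we reach zero. Hence the map is surjective.
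\end{proof}

\begin{remark}
The ballot theorem shows that there are $\binom{2N}{N}$ admissible sequences of length $2N$. Thus the formula $\dim\Hom(r,2N-r)=\binom{2N}{N}$ of \cite{ILZ} is a consequence of the proof.
\end{remark}

\section{The endomorphism algebras}\label{sect:alg}

In this section we assume that $\Bbbk$ contains $\sqrt{-1}$, and we take $r\ge1$.

\subsection{The Temperley-Lieb algebra of type $B$}
For $Q\in\Bbbk^\times$, the algebra $\TLB_r(q,Q)$ of \cite{GL}, a form of the blob algebra of \cite{MS}, has generators $e_0,\dots,e_{r-1}$ and relations
\begin{gather*}
(e_0-Q)(e_0+Q\inv)=0,\qquad e_1e_0e_1=-q(Q-Q\inv)e_1,\\
e_i^2=\delta e_i\quad(i\ge1),\qquad e_ie_je_i=e_i\quad(i,j\ge1,\ |i-j|=1),\\
e_ie_j=e_je_i\quad(|i-j|>1).
\end{gather*}
In \cite[Definition 2.5]{ILZ}, $e_0$ is called $x_1$ and is also required to commute with $(q+e_1)e_0(q+e_1)$; this follows from the relations above.

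\begin{corollary}\label{cor:alg}
For every $\ell\in\Z$, the assignment $e_0\mapsto\sqrt{-1}\,qL$, $e_i\mapsto U_iA_i$ $(i\ge1)$ defines an isomorphism
\[
\TLB_r(q,\sqrt{-1}\,q^{\ell+1})\longrightarrow\End_{\Uq}(M(\ell)\ot V^{\ot r}).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} we may replace the target by $\End(r)$. The relations hold there by \eqref{eq:pole} and \eqref{eq:AU}, so we have a homomorphism $\phi$.

We first show that $\phi$ is surjective. An ordered word $r\to r$ passes only through objects $k\le r$ with $r-k$ even. For such $k$, let $\iota_k:k\to r$ add $(r-k)/2$ cups on the far right, and let $\pi_k$ be its reflection divided by $\delta^{(r-k)/2}$, so that $\pi_k\iota_k=1$. The word is then a product of factors $\iota_{k'}g\pi_k$, where $g:k\to k'$ is $U_i$, $A_i$ or $L$, and we have $\iota_kL\pi_k=L\iota_k\pi_k$. So by Lemma \ref{lem:order}, $\End(r)$ is generated by $L$ and the diagrams without crossings. It is classical that each of the latter is, up to a scalar, a product of the $U_iA_i$ \cite[\S4]{Kau}.

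It remains to bound the dimension of $\TLB_r$, which we do with Jones's normal form \cite{Jo} (compare \cite[\S2]{LPR}). Order the words in the $e_i$ by length and then lexicographically. The words which are not linear combinations of smaller ones span; let $w$ be such a word. It has no factor $e_ie_i$, and no factor $e_ie_j$ with $i>j+1$. So it is a product of runs $e_{i_t}e_{i_t-1}\cdots e_{j_t}$, $t=1,\dots,p$, with $i_{t+1}>j_t$. If $i_{t+1}\le i_t$, commuting letters produces a factor $e_ie_{i-1}e_i$ with $i=i_{t+1}$. If $j_{t+1}\le j_t\ne0$, it produces a factor $e_je_{j+1}e_j$ with $j=j_t$. In either case $w$ could be shortened. Hence the $i_t$ increase strictly, and so do the $j_t$, apart from initial zeros.

Thus $w$ is determined by the sets $I=\{i_t\}$ and $J=\{j_t\}\setminus\{0\}$. Let $\alpha_d$ be $0$ if $d\in I$ and $1$ otherwise, and let $\beta_d$ be $1$ if $d\in J$ and $0$ otherwise. Encode $w$ by the $2r$ digits
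\[
\alpha_0,\ \beta_1,\alpha_1,\ \dots,\ \beta_{r-1},\alpha_{r-1},\ 0.
\]
In the final segment starting at $\beta_d$, the $0$'s outnumber the $1$'s by
\[
1+2\,|I\cap[d,r)|-2\,|J\cap[d,r)|,
\]
which is at least $1$ because $j_t\le i_t$. So these digits satisfy (ii), and they extend uniquely to an admissible sequence. By Theorem \ref{thm:main}, $\dim\TLB_r\le\dim\Hom(0,2r)=\dim\End(r)$. Hence $\phi$ is bijective.
\end{proof}

\subsection{Semisimplicity}
We finish with the criterion of \cite[Theorem 5.12]{ILZ}.

\begin{corollary}
Let $\ell\ge-1$. The algebra $\End_{\Uq}(M(\ell)\ot V^{\ot r})$ is semisimple if and only if $r\le\ell+1$.
\end{corollary}

\begin{proof}
In $M(j)\ot V$, the vector $y_0$ generates a submodule $M(j+1)$ with quotient $M(j-1)$. By \eqref{eq:Ly}, $qL$ acts on these by $q^{j+1}$ and $q^{-j-1}$. Hence $M(j)\ot V\cong M(j+1)\oplus M(j-1)$ for $j\ne-1$.

If $r\le\ell+1$, it follows that $M(\ell)\ot V^{\ot r}$ is a direct sum of modules $M(j)$ with $j\ge-1$. By \eqref{eq:EF}, the only singular vectors of weight at least $-1$ in such an $M(j)$ are the multiples of $m_0$. So the endomorphism algebra is a product of matrix algebras.

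If $s=r-\ell-1\ge1$, then $M(-1)\ot V^{\ot s}$ is a direct summand of $M(\ell)\ot V^{\ot r}$. By Corollary \ref{cor:alg}, the endomorphism algebra has $\TLB_s(q,\sqrt{-1})$ as a corner. Setting $e_i=0$ for $i\ge1$ gives the quotient $\Bbbk[e_0]/(e_0-\sqrt{-1})^2$, which is not semisimple. Since corners and quotients of a semisimple algebra are semisimple, the result follows.
\end{proof}

\end{document}
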